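\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\setlist[enumerate]{leftmargin=24pt,itemsep=0pt,topsep=0pt}
\setlist[enumerate,1]{label=\emph{(\roman*)},ref={(\roman*)}}

\title{\bf\Large A characterisation of the smooth convergence regions for complex continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The classical convergence theorems for complex continued fractions each exhibit a region such that every continued fraction with coefficients in that region converges. Here we characterise these regions, subject to a smoothness condition. A bounded region with $C^{1,1/2}$ boundary is a convergence region for $\K(a_n/1)$ if and only if no finite continued fraction from the region has value $\infty$, and this happens if and only if all periodic continued fractions from the region converge. A similar test applies to $\K(a_n/b_n)$. The exponent $1/2$ is best possible; indeed, we find the exact modulus of continuity that the test requires.

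The proof replaces the traditional nested discs by nested sets of arbitrary shape. From the same point of view we extend the Hillam--Thron theorem from discs to all bounded regions with $C^2$ boundary, and we show that it fails for $C^{1,1}$ boundaries.
\end{abstract}

\section{Introduction}

By a classical theorem of Worpitzky, the complex continued fraction
\[
\K(a_n/b_n)=\cfrac{a_1}{b_1+\cfrac{a_2}{b_2+\cfrac{a_3}{b_3+\dotsb}}}
\]
converges if $b_n=1$ and $|a_n|\leq\frac14$ for all $n$. By a theorem of \'Sleszy\'nski and Pringsheim, it converges if $a_n=-1$ and $|b_n|\geq2$ for all $n$. Neither constant can be improved; for instance, $\K(a/1)$ diverges whenever $a<-\frac14$. A region of permitted coefficients that forces convergence in this way is called a \emph{convergence region}, and the search for such regions is a central theme of the analytic theory of continued fractions. This paper gives a test that decides whether a region of any shape, with a moderately smooth boundary, is a convergence region. We also determine how much smoothness the test needs.

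Accounts of the large literature on convergence regions can be found in \cite{JoTh1980,LoWa2008,Th1974}. Scott and Wall \cite{ScWa1940} settled the problem for $\K(a_n/1)$ when the region is symmetric about the real axis: it must be a bounded subset of the parabolic set $|a|-\Re a\leq\frac12$. Without symmetry, many families of convergence regions are known, including the other parabolas \cite{LeTh1942,PaWa1942}, the ovals \cite{JaTh1986}, and the families of Thron \cite{Th1944} and of Lorentzen and Ruscheweyh \cite{LoRu1993}. The standard methods are normal families, which apply when the coefficients keep away from the boundary of the region, and nested discs \cite{HiTh1965,JaSh2016,Lo2008}. The closest work to ours is that of Roach \cite{Ro1977}, who in certain cases reduced convergence to boundedness of the set of convergents, and that of Lorentzen \cite{Lo1995,Lo1999} on the question of which value sets force convergence. We know of no earlier criterion for regions of general shape.

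Our starting point is the theory of integer continued fractions, in which exact answers are available. Short and Stanier \cite{ShSt2022} proved that an integer continued fraction can diverge only if its convergents repeat two values infinitely often, and with van Son and Zabolotskii \cite{ShStSoZa2026} they found optimal restrictions on integer and Gaussian integer coefficients that imply convergence. A single complex continued fraction can diverge without any such coincidence among its convergents. We will see that, for a whole region of coefficients, an exact coincidence is once again the only obstruction.

We assume throughout that $a_n\neq0$. Let $t_n(z)=a_n/(b_n+z)$ and $T_n=t_1\circ\dots\circ t_n$. The \emph{convergents} of $\K(a_n/b_n)$ are $v_0=0$ and $v_n=T_n(0)$, for $n\geq1$, and the continued fraction \emph{converges} if $(v_n)$ converges in $\CC_\infty=\CC\cup\{\infty\}$. Let $A$ and $B$ be nonempty subsets of $\CC$, with $A\neq\{0\}$. A continued fraction is \emph{over} $(A,B)$ if $a_n\in A$ and $b_n\in B$ for all $n$. We write $V$ for the set of all convergents of all continued fractions over $(A,B)$, including $v_0=0$. The choice $B=\{1\}$ gives the continued fractions $\K(a_n/1)$, and the choice $A=\{-1\}$ gives the negative continued fractions $[0,b_1,b_2,\dotsc]$ of \cite{ShSt2022}.

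A \emph{region} is a nonempty open subset of $\CC$, not necessarily connected. A \emph{modulus} is an increasing homeomorphism $\omega$ of $[0,\infty)$ whose square is concave. We say that a region $E$ is \emph{smooth} if there is a modulus $\omega$ with
\begin{equation}\label{eq:dini}
\int_0^1\frac{dt}{\omega(t)^2}=\infty
\end{equation}
such that, for each $e\in\overline E$, the region $E$ contains a set $e+\nu L$, where $|\nu|=1$ and
\[
L=\{z:\Re z>|z|\,\omega(|z|)\}.
\]
Thus a region is smooth if its boundary is compact and of class $C^{1,\omega}$ (meaning that the unit tangent has modulus of continuity $O(\omega)$), where $\omega$ satisfies \eqref{eq:dini}. In particular, regions with compact $C^{1,1/2}$ boundary are smooth. So are finite unions of discs and complements of closed convex sets.

The Stern--Stolz theorem (see \cite{LoWa2008}) states that $\K(1/b_n)$ diverges if $\sum|b_n|<\infty$. By an equivalence transformation, it implies that $\K(a_n/b_n)$ diverges if $|a_n/(b_{n-1}b_n)|$ at least doubles at each step. Hence, if all continued fractions over $(A,B)$ converge, then $A$ is bounded and $0\notin\overline B$. Our principal theorem takes these necessary conditions for granted.

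\begin{theorem}\label{thm1}
Suppose that $A$ is bounded, that $0\notin\overline B$, and that at least one of $A$ and $B$ is a smooth region. If $A$ lies on a ray from the origin, then suppose also that $\CC\setminus B$ is bounded. The following statements are equivalent.
\begin{enumerate}
\item Every continued fraction over $(A,B)$ converges.
\item Every periodic continued fraction over $(A,B)$ converges.
\item No continued fraction over $(A,B)$ has a convergent equal to $\infty$.
\item The set $V$ is a bounded subset of $\CC$.
\end{enumerate}
When they hold, every continued fraction over $(\overline A,\overline B)$ converges to a finite value.
\end{theorem}

Statement (iii) is an iterative test: start from $V_0=\{0\}$, form the sets $V_{n+1}=A/(B+V_n)$, and check that none of them meets $-B$. No estimate is required.

In the two classical cases the theorem yields a description of the convergence regions themselves. Here $GG=\{gg':g,g'\in G\}$ and $U+U=\{u+u':u,u'\in U\}$.

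\begin{theorem}\label{thm2}
\leavevmode
\begin{enumerate}
\item A bounded smooth region $A$ is a convergence region for $\K(a_n/1)$ if and only if it is disjoint from $-GG$ for some set $G\subset\CC\setminus\{0\}$ with $G\cup(1-G)=\CC$.
\item A smooth region $B$ with bounded complement is a convergence region for $\K(-1/b_n)$ if and only if it is disjoint from $U+U$ for some set $U\subset\CC$ with $U\cup(1/U)=\CC_\infty$.
\end{enumerate}
\end{theorem}

Let us look at some examples. If $G$ is the half-plane $\Re z\geq\frac12$, then the complement of $-GG$ is the region $|a|-\Re a<\frac12$, and we recover the theorem of Scott and Wall. Other half-planes give the other parabolas. Theorem~\ref{thm2} says that any way of splitting the plane into two halves that are interchanged by $z\mapsto1-z$ will serve as well, and that every bounded smooth convergence region arises like this.

Next, if $U$ is the closed unit disc, then we recover the condition $|b_n|\geq2$. More generally, we can take
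\begin{equation}\label{eq:U}
U=\{re^{i\vartheta}:0\leq r\leq e^{f(\vartheta)}\},
\end{equation}
where $f$ is any continuous odd function of period $2\pi$. No convexity is needed.

Last, let $A=\{-1\}$ and let $B$ be the disc $|b-1-i|<1$. Each map $t_n$ sends the closed upper half-plane to a compact subset of the open upper half-plane, so statements (ii) and (iii) of Theorem~\ref{thm1} hold. However, if $b_n\to1$ quickly enough, then $\K(-1/b_n)$ diverges, as $\K(-1/1)$ does (see \cite{BoMc2007}). This explains the additional hypothesis when $A$ lies on a ray.

The main step towards Theorem~\ref{thm1} is the following result, which has no exceptional case.

\begin{theorem}\label{thm3}
Suppose that at least one of $A$ and $B$ is a smooth region and that $V$ is a bounded subset of $\CC$. Then every continued fraction over $(\overline A,\overline B)$ converges to a finite value.
\end{theorem}

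The proof is geometric. By a \emph{value set} for a continued fraction we mean a compact set $X\subset\CC$, with $0$ in its interior, such that $t_n(X)\subset X$ for all $n$. The sets $X_n=T_n(X)$ are nested, and if they shrink to a point, then the continued fraction converges. Otherwise, in the setting of Theorem~\ref{thm3}, they shrink to a disc, which we may take to be the unit disc, and the danger is that the convergents creep round its boundary for ever. To rule this out we measure how far $X_n$ protrudes near $v_n$, using the quantities
\[
\max_{p\in X_n}\bigl(|p|-\eta|p-v_n|\bigr).
\]
A suitably weighted sum of these, over many small values of $\eta$, decreases fast enough to pay for the steps $|v_n-v_{n-1}|$. Condition \eqref{eq:dini} is what allows the weights to be chosen.

Hillam and Thron \cite{HiTh1965} proved that a continued fraction converges if it has a value set that is a disc. Our next theorem removes the need for circles. It makes no smoothness assumption about the set of coefficients.

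\begin{theorem}\label{thm4}
A continued fraction converges if it has a value set that is the closure of a region with $C^2$ boundary.
\end{theorem}

For instance, if the function $f$ in \eqref{eq:U} is $C^2$, then $\K(-1/b_n)$ converges whenever $b_n\notin U+U$ for all $n$, because $-U$ is then a value set.

The smoothness hypotheses of Theorems~\ref{thm1}, \ref{thm3} and~\ref{thm4} are sharp, in the following sense.

\begin{theorem}\label{thm5}
\leavevmode
\begin{enumerate}
\item Let $\omega$ be a modulus for which \eqref{eq:dini} fails. Then there is a bounded convex region $A$ with $C^{1,\omega}$ boundary such that $(A,\{1\})$ satisfies statements (ii), (iii) and (iv) of Theorem~\ref{thm1}, but not statement (i).
\item There is a divergent continued fraction $\K(a_n/1)$ with a value set that is bounded by a $C^{1,1}$ Jordan curve.
\end{enumerate}
\end{theorem}

In particular, the test is valid for all bounded regions with $C^{1,\gamma}$ boundary if and only if $\gamma\geq\frac12$. We do not know whether it is valid for polygons.

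\section{Divergent continued fractions with value sets}

We begin with Theorem~\ref{thm5} and work back to Theorem~\ref{thm1}, from which Theorem~\ref{thm2} will be deduced.

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the modulus, the sets and the continued fraction under discussion, but not on $n$ or on other variables. We write $x\asymp y$ for $cy\leq x\leq Cy$. The inverse function of a modulus $\omega$ is denoted by $\tau$. Since $\omega^2$ is concave,
\begin{equation}\label{eq:tau}
\tau(\theta)/\theta^2\text{ is nondecreasing}\quad\text{and}\quad\omega(st)\geq\sqrt s\,\omega(t),\text{ for }0\leq s\leq1.
\end{equation}
We also use the standard formula $T_n(z)=(P_n+P_{n-1}z)/(Q_n+Q_{n-1}z)$, in which $(P_n)$ and $(Q_n)$ satisfy the recurrence $y_n=b_ny_{n-1}+a_ny_{n-2}$, and
\begin{equation}\label{eq:det}
P_nQ_{n-1}-P_{n-1}Q_n=(-1)^{n-1}a_1\dotsb a_n.
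\end{equation}

The first lemma is a routine perturbation of a known type of divergent continued fraction (compare \cite{JaMa1984}).

\begin{lemma}\label{lem:div}
Let $a_n=-\frac14(1+e_n)$, where $e_n\neq-1$ and $\sum n|e_n-n^{-2}|<\infty$. Then $\K(a_n/1)$ diverges.
\end{lemma}
\begin{proof}
The sequences $2^nP_n$ and $2^nQ_n$ are independent solutions of $y_{n+1}=2y_n-(1+e_{n+1})y_{n-1}$. In terms of the column vector $Y_n=(y_{n-1},\,n(y_n-y_{n-1}))^T$, this recurrence is
\[
Y_{n+1}=(I+\Lambda/n+R_n)Y_n,\quad\text{where }\Lambda=\begin{pmatrix}0&1\\-1&1\end{pmatrix}\text{ and }\sum\|R_n\|<\infty.
\]
The eigenvalues of $\Lambda$ are $\frac12(1\pm i\sqrt3)$, so $\|n^\Lambda\|\,\|n^{-\Lambda}\|$ is bounded. Hence $(n+1)^{-\Lambda}Y_{n+1}$ is obtained from $n^{-\Lambda}Y_n$ by applying an invertible matrix of the form $I+O(n^{-2}+\|R_n\|)$. The product of these matrices converges to an invertible matrix. Therefore
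\[
y_{n-1}=n^{1/2}\bigl(\alpha n^{i\sqrt3/2}+\beta n^{-i\sqrt3/2}+o(1)\bigr),
\]
where $(\alpha,\beta)$ depends linearly and bijectively on the solution. It follows that there is a M\"obius transformation $F$ for which the chordal distance between $v_{n-1}$ and $F(n^{i\sqrt3})$ tends to $0$. So the convergents accumulate on a whole circle.
\end{proof}

\begin{lemma}\label{lem:ramp}
Let $\omega$ be a modulus for which \eqref{eq:dini} fails. Then there are constants $\delta,M>0$ and a compact set $X$, bounded by a Jordan curve and with $0$ in its interior, such that $z\mapsto-\frac14(1+e)/(1+z)$ maps $X$ into its interior whenever
\begin{equation}\label{eq:e}
|e|<\delta\quad\text{and}\quad\Im e>M|e|\,\omega(|e|).
\end{equation}
\end{lemma}
\begin{proof}
In the coordinate $\zeta=1/(2z+1)$ the map is $g_e(\zeta)=(\zeta+1)/(1-e\zeta)$. Define $\phi\colon\mathbb R\to\mathbb R$ by
\[
\phi(\tfrac12)=0\quad\text{and}\quad\phi'(x)=\sqrt{1+x^2}\;\tau\bigl(1/\sqrt{1+x^2}\bigr).
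\]
By \eqref{eq:tau}, $\phi'(x)$ is positive, decreases with $|x|$, and is at most $C/|x|$. The function $\phi$ is bounded, because
\[
\int_1^\infty x\,\tau(1/x)\,dx=\int_0^1\frac{\tau(\theta)}{\theta^3}\,d\theta\leq\frac12\int_0^{\tau(1)}\frac{dt}{\omega(t)^2}<\infty.
\]
Let $Y=\{x+iy:y\geq-\phi(x)\}\cup\{\infty\}$, and let $X$ be the corresponding set in the $z$-plane. Since $0\notin Y$ and $1$ is interior to $Y$, the set $X$ is compact and has $0$ in its interior.

We claim that $g_e(\partial Y)$ does not meet $\partial Y$. Suppose that $\Im e>0$ and that $\zeta$ and $\zeta'=g_e(\zeta)$ both lie on $\partial Y$. It suffices to show that $\Im e\leq C|e|\omega(|e|)$ when $e$ is small. As $e\to0$, the map $g_e$ tends to $\zeta\mapsto\zeta+1$ uniformly in the chordal metric, and $\partial Y+1$ meets $\partial Y$ only at $\infty$. So $\zeta$ and $\zeta'$ are close to $\infty$. If one of them equals $\infty$, then the other is $\pm1/e$, which gives $\Im e\leq C|e|^2$, and this is enough.

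Otherwise, write $\zeta=x-i\phi(x)$ and $\zeta'=x'-i\phi(x')$, where $m=\min\{|x|,|x'|\}$ is large. Then
\[
e\zeta\zeta'=\xi-i\kappa,\quad\text{where }\xi=x'-x-1\text{ and }\kappa=\phi(x')-\phi(x).
\]
The argument of $\zeta\zeta'$ is within $C/m$ of that of $xx'$. We will prove that
\begin{equation}\label{eq:two}
\Im e\leq C|e|/m\quad\text{and}\quad|e|\geq c\,\tau(1/(2m)).
\end{equation}
By \eqref{eq:tau}, the second inequality gives $\omega(|e|)\geq c/m$, so the claim will follow.

Suppose first that $|\xi|\geq\frac12$. Then $|x'-x|\leq3|\xi|$. Also $|\kappa|\leq C|x'-x|/m$, by the mean value theorem if $xx'>0$ and by boundedness of $\phi$ if $xx'<0$. Hence the argument of $e$ is within $C/m$ of a multiple of $\pi$. Furthermore, $|\zeta\zeta'|\leq Cm(m+3|\xi|)\leq Cm^2|\xi|$, so $|e|\geq c/m^2$. This gives \eqref{eq:two}.

Suppose now that $|\xi|<\frac12$. Then $xx'>0$ and $\kappa\geq\frac12\phi'(m+\frac32)\geq m\,\tau(1/(2m))$. The number $\xi-i\kappa$ lies in the lower half-plane, $e$ lies in the upper half-plane, and their arguments differ by at most $C/m$. So both arguments are within $C/m$ of a multiple of $\pi$. This gives the first inequality of \eqref{eq:two}. It also shows that $|\xi-i\kappa|\geq cm\kappa$, so $|e|\geq c\kappa/m$, which gives the second. The claim is proved.

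The connected set $g_e(\partial Y)$ contains $g_e(\frac12)$, which is close to the interior point $\frac32$ of $Y$, so it lies in the interior of $Y$. The complement of $Y$ is connected, so it is either contained in $g_e(Y)$ or disjoint from it. It must be disjoint, because $g_e(-1)=0$ and neither $-1$ nor $0$ belongs to $Y$. Hence $g_e$ maps $Y$ into its interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
For (i), we may replace $\omega(t)$ by $\min\{\omega(t),t^{1/4}\}$, which is another modulus for which \eqref{eq:dini} fails. Consider the convex region
\[
\Im e>8M\int_0^{|\Re e|}\omega(t)\,dt,
\]
which has $C^{1,\omega}$ boundary. Since $\omega$ is concave, its points near $0$ satisfy \eqref{eq:e}. Cut the region off near $0$ with a circular arc tangent to both sides, to obtain a bounded convex region $E$ with $C^{1,\omega}$ boundary on which \eqref{eq:e} holds. Let $A=-\frac14(1+E)$.

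By Lemma~\ref{lem:ramp} we have $V\subset X$, so statements (iii) and (iv) of Theorem~\ref{thm1} hold. Each composition of the maps $t_n$ sends $X$ into its interior, so by the Schwarz lemma its iterates converge uniformly on $X$ to a constant. Hence statement (ii) holds too. On the other hand, the points
\[
e_n=n^{-2}\bigl(1+9Mi\,\omega(n^{-2})\bigr)
\]
lie in $E$ for large $n$, and $n|e_n-n^{-2}|\leq Cn^{-3/2}$. After changing finitely many terms, we obtain from Lemma~\ref{lem:div} a divergent continued fraction over $(A,\{1\})$, with value set $X$.

For (ii), take $\omega(t)=t^{1/4}$, so that $\phi(x)=x/\sqrt{1+x^2}-1/\sqrt5$. The curve $\partial X$ is analytic except at $-\frac12$, near which it is given by
\[
2z+1=\frac{s}{1-i\bigl(|s|/\sqrt{1+s^2}-s/\sqrt5\bigr)},
\]
for small real $s$. The right-hand side is analytic on each side of $s=0$, up to and including that point, and both one-sided derivatives there equal $1$. So $\partial X$ is of class $C^{1,1}$.
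\end{proof}

\section{Nested value sets}

In this section we collect some facts about arbitrary value sets and then prove Theorem~\ref{thm4}.

Let $w_n=T_n^{-1}(\infty)$ and $h_n=|v_n-v_{n-1}|$. Since $T_n(\infty)=v_{n-1}$, we have
\begin{equation}\label{eq:T}
T_n(z)-v_{n-1}=(v_n-v_{n-1})\frac{w_n}{w_n-z}\quad\text{and}\quad T_n(z)-v_n=(v_n-v_{n-1})\frac{z}{w_n-z},
\end{equation}
provided that $v_{n-1}$ and $v_n$ are finite. Given a value set $X$, we define $X_n=T_n(X)$ and $X_\infty=\bigcap X_n$. Then $w_n\notin X$, and $v_m\in X_n$ for $m\geq n$. The continued fraction therefore converges to a finite value if $X_\infty$ is a single point. In the remaining case our aim will be to prove that $\sum h_n<\infty$. We write $D(p,r)$ for the closed disc with centre $p$ and radius $r$.

\begin{lemma}\label{lem:basic}
Suppose that $X_\infty$ is not a single point. Then $h_n\to0$, $\dist(w_n,X)\to0$ and $|w_n|\asymp1$. Furthermore, there is a constant $c_0>0$ such that
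\[
D(v_n,c_0h_n)\subset X_n\quad\text{and}\quad\dist(v_{n-1},X_n)\geq c_0h_n,\quad\text{for }n\geq1.
\]
\end{lemma}
\begin{proof}
Choose $r$ and $R$ with $D(0,r)\subset X\subset D(0,R)$, so that $|w_n|>r$, and let $g_n=h_n/|w_n|$. By \eqref{eq:T}, $X_n$ contains $D(v_n,\frac12rg_n)$. If $g_n\not\to0$, then along some subsequence $g_n$ is bounded below and $v_n$ converges. The limit is then an interior point of $X_\infty$, so $v_n\in X_\infty$ for some $n$. This is impossible, because $v_n=T_{n+1}(\infty)\notin X_{n+1}$. Hence $g_n\to0$.

For $z\in X$ we have $|T_n(z)-v_n|\leq g_nR\,(1+R/\dist(w_n,X))$. As $\diam X_n$ is bounded below, it follows that $\dist(w_n,X)\to0$. Thus $|w_n|\asymp1$ and $h_n\asymp g_n$. The last assertion follows from the first formula of \eqref{eq:T}.
\end{proof}

For the rest of this section, $X$ is the closure of a region with $C^2$ boundary, and $X_\infty$ is not a single point.

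\begin{lemma}\label{lem:osc}
For large $n$ there are discs $\Delta_n=D(o_n,\rho_n)$, with $\rho_n\asymp1$, such that the functions $f_n(p)=|p-o_n|-\rho_n$ have the following properties at all points $p$ that lie in exactly one of $X_n$ and $\Delta_n$.
\begin{enumerate}
\item We have $|f_n(p)|\leq C_0h_n$, where $C_0$ is a constant.
\item For each $\varepsilon>0$ there is a number $R$, independent of $n$, such that $|f_n(p)|\leq\varepsilon h_n$ if $|p-v_n|\geq Rh_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_n$ be a point of $X$ nearest to $w_n$. Let $O_n$ be the closed disc in $\CC_\infty$ that is bounded by the osculating circle (or line) of $\partial X$ at $z_n$ and has the same inward normal there as $X$. The curvature of $\partial X$ is bounded and $|w_n-z_n|\to0$. So, for large $n$, the point $w_n$ lies outside $O_n$, and $z_n$ is also the point of $O_n$ nearest to $w_n$. We define $\Delta_n=T_n(O_n)$.

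By \eqref{eq:T}, $T_n(z_n)$ is a point furthest from $v_{n-1}$ in both $X_n$ and $\Delta_n$. Its distance from $v_{n-1}$ therefore lies between $\frac12\diam X_\infty$ and $\diam X$. Also, $\partial O_n$ contains a point at distance at least $c$ from $w_n$, so $\partial\Delta_n$ passes within $Ch_n$ of $v_{n-1}$. Hence $\rho_n\asymp1$ and $|f_n(v_n)|\leq Ch_n$.

Now suppose that $p=T_n(z)$ lies in exactly one of $X_n$ and $\Delta_n$, and that $|p-v_n|\geq Rh_n$, where $R\geq2$. Then $|z-z_n|\leq2|z-w_n|\leq C/R$. The curvature of $\partial X$ is uniformly continuous and $z$ lies between $\partial X$ and $\partial O_n$. So, if $R$ is large enough, then there is a point $z'\in\partial O_n$ with $|z-z'|\leq\varepsilon|z-w_n|^2\leq\frac12|z-w_n|$. Therefore
\[
|f_n(p)|\leq|T_n(z)-T_n(z')|=\frac{h_n|w_n||z-z'|}{|z-w_n||z'-w_n|}\leq C\varepsilon h_n.
\]
This proves (ii). Statement (i) follows from (ii) with $\varepsilon=1$ and the bound $|f_n(p)|\leq|f_n(v_n)|+|p-v_n|$.
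\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
First we show that the discs $\Delta_n$ are almost nested. Take $\varepsilon$ and $R$ as in Lemma~\ref{lem:osc}(ii), and let $H=h_n+h_{n+1}$. Each point of the circle $f_{n+1}=-2\varepsilon H$ at distance at least $(R+1)H$ from $v_n$ lies in $X_{n+1}$, hence in $X_n$, and hence in the disc $f_n\leq\varepsilon H$. The remaining points form an arc of length $O(RH)$, which stays within $O(R^2H^2)$ of its chord. As $H\to0$, convexity shows that, for large $n$, the disc $f_n\leq\varepsilon H$ contains the disc $f_{n+1}\leq-3\varepsilon H$. Since $\varepsilon$ is arbitrary, there is a positive sequence $\varepsilon_n\to0$ such that, for large $n$,
\[
|o_n-o_{n+1}|\leq d_n,\quad\text{where }d_n=\rho_n-\rho_{n+1}+\varepsilon_n(h_n+h_{n+1}).
\]
In particular, $d_n\geq0$ and $f_{n+1}-f_n\leq2d_n$ everywhere. We set $d_n=0$ for the finitely many other values of $n$.

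Now fix $\varepsilon=c_0/8$ and the corresponding $R$. Let $N$ be an integer to be chosen shortly, let $n$ be large, and suppose that $h_k\leq2h_n$ whenever $|k-n|\leq N$. Call such an index $k$ \emph{remote} if
\[
C_0h_k\leq\tfrac14c_0h_n\quad\text{or}\quad|v_k-v_n|\geq(2R+c_0)h_n.
\]
For remote $k$, Lemma~\ref{lem:osc} gives $|f_k(p)|\leq\frac14c_0h_n$ at each point $p$ of $D(v_n,c_0h_n)$ that lies in exactly one of $X_k$ and $\Delta_k$. For the indices $k$ that are not remote, the points $v_{k-1}$ lie within $Ch_n$ of $v_n$, and by Lemma~\ref{lem:basic} they are at least $ch_n$ apart. So the number of these indices is bounded independently of $N$ and $n$, and we choose $N$ to exceed the bound.

There are then remote indices $k$ and $m$ with $k<n<m$. Since $D(v_n,c_0h_n)\subset X_k$, we have $f_k(v_n)\leq-\frac34c_0h_n$. Since $v_n\notin X_m$, we have $f_m(v_n)\geq-\frac14c_0h_n$. Hence $\frac12c_0h_n\leq2(d_k+\dots+d_{m-1})$. We conclude that
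\[
h_n\leq C\sum_{|j-n|\leq N}d_j+\frac12\max_{|k-n|\leq N}h_k,
\]
for all large $n$, because the inequality is trivial when the maximum exceeds $2h_n$. Iterating it, and using the boundedness of $(h_k)$, we obtain
\[
h_n\leq C\sum_{j}2^{-|j-n|/N}d_j+C\,2^{-n/N}.
\]
The sequences $(d_j)$ and $(\rho_j)$ are bounded, so for each $l$ we have
\[
\sum_{n\leq l}h_n\leq C+C\sum_{j\leq l}d_j\leq C+C\sum_{j\leq l}\varepsilon_j(h_j+h_{j+1}).
\]
As $\varepsilon_j\to0$, it follows that $\sum h_n<\infty$, so the continued fraction converges.
\end{proof}

\section{Bounded sets of convergents}

Here we prove Theorem~\ref{thm3}. A \emph{word} is a composition of finitely many maps $z\mapsto a/(b+z)$, with $a\in A\setminus\{0\}$ and $b\in B$; the empty word is the identity. From $w_1=-b_1$ and $w_n=-b_n+a_n/w_{n-1}$ we obtain the classical reversal formula
\[
-w_n=b_n+\cfrac{a_n}{b_{n-1}+\cfrac{a_{n-1}}{b_{n-2}+\dots+\cfrac{a_2}{b_1}}}\,.
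\]
It shows that the set of poles of nonempty words is $-B-V$.

\begin{lemma}\label{lem:X}
Suppose that $V$ is a bounded subset of $\CC$. Then there is a compact set $X$, with $0$ in its interior, such that $|b+z|\geq c$ and $a/(b+z)\in X$, for all $z\in X$, $a\in\overline A$ and $b\in\overline B$.
\end{lemma}
\begin{proof}
Suppose that $V\subset D(0,R)$, and fix a nonzero element $a_*$ of $A$. If $w$ is the pole of a nonempty word, then $-a_*/w\in V$, so $|w|\geq2r$, where $r=|a_*|/(2R)$. By \eqref{eq:T}, every nonempty word maps $D(0,r)$ into $D(0,3R)$. Hence the union of the images of $D(0,r)$ under all words is bounded, and it is mapped into itself by each word. For $z$ in this union and $b\in B$, the number $a_*/(b+z)$ is bounded, so $|b+z|\geq c$. We can now take $X$ to be the closure of the union.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm3}, and $\omega$ is the modulus of the smooth region. We fix a continued fraction over $(\overline A,\overline B)$ and the value set $X$ from Lemma~\ref{lem:X}, and we assume that $X_\infty$ is not a single point.

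The set $A$ is bounded, because $V$ is. Also, $a_n=w_{n-1}(b_n+w_n)$, so Lemmas~\ref{lem:basic} and~\ref{lem:X} show that $|a_n|\asymp1$. Applying \eqref{eq:T} to $v_n=T_{n-1}(a_n/b_n)$, we find that
\begin{equation}\label{eq:ratio}
\frac{h_n}{h_{n-1}}=\frac{|a_n|}{|w_{n-1}w_n|}\asymp1.
\end{equation}

The next lemma records what happens when we vary one coefficient within the smooth region.

\begin{lemma}\label{lem:pert}
For $n\geq2$ there is a number $\mu_n$, with $|\mu_n|=1$, and a point $\alpha_n\in\{v_{n-2},v_{n-1}\}$ such that the map
\[
M(p)=p+\frac{\lambda(p-\alpha_n)(p-v_{n-1})}{1-\lambda(p-v_{n-1})}
\]
sends $X_n$ into $X_{n-1}$ whenever $\lambda=\mu_n\rho e^{i\varphi}$, with $|\varphi|<\pi/2$ and $0<\rho h_n\leq c\,\tau(\cos\varphi)$.
\end{lemma}
\begin{proof}
Let $t$ be the map obtained from $t_n$ by adding $\varepsilon$ to $a_n$, if $A$ is a smooth region, or to $b_n$, otherwise. There is a number $\nu_n$, with $|\nu_n|=1$, such that the new coefficient lies in the smooth region if $\varepsilon=\nu_n|\varepsilon|e^{i\varphi}$ and $0<|\varepsilon|<\tau(\cos\varphi)$. In that case $t(X)\subset X$, so $M=T_{n-1}\circ t\circ T_n^{-1}$ maps $X_n$ into $X_{n-1}$.

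In the first case, $t\circ t_n^{-1}$ multiplies $z$ by $1+\varepsilon/a_n$. By \eqref{eq:T}, the map $M$ multiplies $(p-v_{n-1})/(p-v_{n-2})$ by the same factor. This gives the stated formula with
\[
\alpha_n=v_{n-2}\quad\text{and}\quad\lambda=\frac{\varepsilon}{a_n(v_{n-1}-v_{n-2})}.
\]
In the second case, $t\circ t_n^{-1}$ adds $\varepsilon/a_n$ to $1/z$. So $M$ subtracts a constant $\lambda$ from $1/(p-v_{n-1})$, which gives the formula with
\[
\alpha_n=v_{n-1}\quad\text{and}\quad\lambda=-\frac{\varepsilon w_{n-1}}{a_n(v_{n-1}-v_{n-2})}.
\]
In both cases $|\lambda/\varepsilon|\asymp1/h_n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:disc}
The set $X_\infty$ is a disc. If $v_n\to\zeta$ and $\mu_n\to\mu$ along a subsequence, then $\zeta\in\partial X_\infty$ and the outward unit normal at $\zeta$ is $\overline\mu$.
\end{lemma}
\begin{proof}
Choose such a subsequence, and observe that $\zeta\in X_\infty$. The set $\Pi=\{1/(p-\zeta):p\in X_\infty,\ p\neq\zeta\}$ is nonempty, is closed in $\CC$, and omits $0$. Since $h_n\to0$, any fixed $\lambda$ with $\Re(\lambda\overline\mu)>0$ satisfies the conditions of Lemma~\ref{lem:pert} for all large $n$ in the subsequence. Passing to the limit, we see that $\Pi-\lambda\subset\Pi$. Hence $\Pi$ is a half-plane $\Re(u\overline\mu)\leq-s$, where $s>0$. It follows that $X_\infty$ is the disc $\Re(\mu(p-\zeta))\leq-s|p-\zeta|^2$.
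\end{proof}

We now apply a translation and a positive dilation to the sets $X_n$ and the points $v_n$, so that $X_\infty$ becomes the closed unit disc. This preserves \eqref{eq:ratio}, the displayed assertions of Lemma~\ref{lem:basic}, and Lemma~\ref{lem:pert}. By Lemma~\ref{lem:disc},
\begin{equation}\label{eq:align}
|v_n|\to1\quad\text{and}\quad\mu_nv_n\to1.
\end{equation}
For $0<\eta\leq\frac12$, let $\Psi(q)=|q|-\eta|q-v_n|$, and define
\[
Z_n(\eta)=\max_{X_n}\Psi\quad\text{and}\quad\Gamma_n(\eta)=\max_{X_{n-2}}\Psi-\max_{X_n}\Psi\geq0.
\]
Choose a point $p\in X_n$ with $\Psi(p)=Z_n(\eta)$, and write
\[
x=|p-v_n|,\quad y=|p|-|v_n|\quad\text{and}\quad\theta=y/x.
\]
Moving a point a distance $s$ radially outwards increases $\Psi$ by at least $s/2$. As $D(v_n,c_0h_n)\subset X_n$, it follows that
\begin{equation}\label{eq:z}
y-\eta x=Z_n(\eta)-|v_n|\geq\tfrac12c_0h_n.
\end{equation}
In particular, $\frac12c_0h_n\leq y\leq x$ and $\eta<\theta\leq1$. The following estimate is the heart of the proof.

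\begin{lemma}\label{lem:gain}
There are constants $\eta_0,c_1\in(0,\frac12]$ such that, for each $\eta\leq\eta_0$, we have
\[
\Gamma_n(\eta)\geq c_1x\,\tau(c_1\theta),
\]
for all sufficiently large $n$ (depending on $\eta$).
\end{lemma}
\begin{proof}
All constants in this proof are independent of $\eta$. We begin by reducing to the case in which both of the points $q=v_{n-2}$ and $q=v_{n-1}$ satisfy
\begin{equation}\label{eq:angle}
|p-q|\asymp x\quad\text{and}\quad\frac{|p|-|q|}{|p-q|}\geq\tfrac23\eta+c_2\theta,
\end{equation}
for a constant $c_2>0$. By \eqref{eq:ratio} and Lemma~\ref{lem:basic}, there are constants $C_1$ and $c_3$ such that both points satisfy $|q-v_n|\leq C_1h_n$ and $D(q,4c_3h_n)\subset X_{n-2}$.

If $y\geq7C_1h_n$, then $|q-v_n|\leq y/7\leq x/7$. So $|p-q|\asymp x$, and the quotient in \eqref{eq:angle} is at least $\frac34\theta\geq\frac23\eta+\frac1{12}\theta$.

Suppose instead that $y<7C_1h_n$. If $\Psi(q)\geq\Psi(p)-c_3h_n$ for one of the two points, then by moving $q$ outwards we obtain $\Gamma_n(\eta)\geq c_3h_n$. This proves the lemma, because $x\tau(\theta)\leq Cx\theta^2\leq Cy\leq Ch_n$. Otherwise, for both points we have
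\[
|p|-|q|>\eta x-\eta|q-v_n|+c_3h_n\geq\eta|p-q|+\tfrac12c_3h_n,
\]
provided that $4C_1\eta_0\leq c_3$. Then $|p-q|$ is at least $\frac12c_3h_n$ and differs from $x$ by at most $C_1h_n$, so $|p-q|\asymp x$. Since $h_n/x\geq c\theta$, we again obtain \eqref{eq:angle}.

Now assume \eqref{eq:angle}, and let $\nu=p/|p|$. As $\Re((p-q)\overline\nu)\geq|p|-|q|$, the angle between $p-q$ and $\nu$ is at most $\frac\pi2-\frac23\eta-c_2\theta$. The gradient of $\Psi$ at $p$ is $g=\nu-\eta(p-v_n)/x$. It satisfies $\frac12\leq|g|\leq\frac32$, and it makes an angle of at most $\arcsin\eta\leq\frac43\eta$ with $\nu$. Next, $y\to0$ as $n\to\infty$, because the sets $X_n$ decrease to the unit disc. Hence $x\leq y/\eta\to0$, and \eqref{eq:align} gives $|\arg(\mu_n\nu)|\leq c_2\eta$, for large $n$. Adding these angles, we see that
\[
\mu_n(p-\alpha_n)(p-v_{n-1})\,\overline g
\]
has an argument $\Theta$ with $|\Theta|\leq\pi-c_2\theta$. Thus $\cos(\Theta/2)\geq c_4\theta$, for a constant $c_4\in(0,1]$.

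We apply Lemma~\ref{lem:pert} with
\[
\varphi=-\Theta/2\quad\text{and}\quad\rho=\delta\,\tau(c_4\theta)/y,
\]
where $\delta$ is a small positive constant. This is permitted because $h_n\leq Cy$. By \eqref{eq:tau} we have $\rho x\leq C\delta\theta$. Hence $\xi=M(p)-p$ satisfies
\[
\xi=\lambda(p-\alpha_n)(p-v_{n-1})+O(\rho^2x^3),
\]
where the first term has modulus comparable to $\rho x^2$ and makes an angle $|\Theta|/2$ with $g$. For any complex number $u\neq0$ we have
\[
0\leq|u+\xi|-|u|-\frac{\Re(\xi\overline u)}{|u|}\leq\frac{|\xi|^2}{2|u|}.
\]
Using this with $u=p$ and with $u=p-v_n$, we obtain
\[
\Psi(p+\xi)-\Psi(p)\geq\Re(\xi\overline g)-\frac{|\xi|^2}{x}\geq c\theta\rho x^2-C\rho^2x^3\geq(c-C\delta)\,\theta\rho x^2.
\]
Now, $p+\xi\in X_{n-1}\subset X_{n-2}$ and $\theta\rho x^2=\delta x\,\tau(c_4\theta)$. The lemma follows on fixing a sufficiently small value of $\delta$.
\end{proof}

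\begin{proof}[Proof of Theorem~\ref{thm3}]
It suffices to prove that $\sum h_n<\infty$. For $j=0,1,\dotsc$, let
\[
\eta_j=2^{-j}\eta_0\quad\text{and}\quad m_j=\tau(c_1\eta_j)/\eta_j^2.
\]
The integral of $\omega^{-2}$ from $\tau(c_1\eta_{j+1})$ to $\tau(c_1\eta_j)$ is at most $4m_j/c_1^2$, so \eqref{eq:dini} tells us that $\sum m_j=\infty$. Since $|v_n-v_{n-2}|\leq C_1h_n$, we have
\begin{equation}\label{eq:step}
Z_{n-2}(\eta_j)-Z_n(\eta_j)\geq\Gamma_n(\eta_j)-C_1\eta_jh_n.
\end{equation}

Fix an integer $J$, and let $n$ be so large that Lemma~\ref{lem:gain} applies to each of $\eta_0,\dots,\eta_J$. Write $x_j$, $y_j$ and $\theta_j$ for the values of $x$, $y$ and $\theta$ when $\eta=\eta_j$. We call an index $j\leq J$ \emph{bad} if $\Gamma_n(\eta_j)<2C_1\eta_jh_n$. For a bad index, Lemma~\ref{lem:gain}, \eqref{eq:tau} and the inequality $\theta_j>\eta_j$ give
\[
2C_1\eta_jh_n>c_1x_j\tau(c_1\theta_j)\geq c_1x_j\theta_j^2m_j,\quad\text{so}\quad m_j\leq Ch_n\frac{\eta_jx_j}{y_j^2}.
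\]
Let $z_j=y_j-\eta_jx_j=Z_n(\eta_j)-|v_n|$. By testing $Z_n(\eta_{j+1})$ at the point chosen for $\eta_j$, we see that $z_{j+1}\geq y_j-\frac12\eta_jx_j$. Hence, for every $j$,
\[
\frac1{z_j}-\frac1{z_{j+1}}\geq\frac{1}{y_j-\eta_jx_j}-\frac1{y_j-\frac12\eta_jx_j}\geq\frac{\eta_jx_j}{2y_j^2}.
\]
Summing, and using \eqref{eq:z}, we obtain
\[
\sum_{j\text{ bad}}m_j\leq\frac{Ch_n}{z_0}\leq C_2,
\]
where the constant $C_2$ depends on neither $n$ nor $J$.

Now choose $J$ such that $m_0+\dots+m_J\geq2C_2+1$, and define
\[
F_n=\sum_{j=0}^J\frac{m_j}{\eta_j}Z_n(\eta_j).
\]
The right-hand side of \eqref{eq:step} is at least $-C_1\eta_jh_n$ if $j$ is bad, and at least $C_1\eta_jh_n$ otherwise. Therefore, for all large $n$,
\[
F_{n-2}-F_n\geq C_1h_n\Bigl(\sum_{j=0}^Jm_j-2\sum_{j\text{ bad}}m_j\Bigr)\geq C_1h_n.
\]
The sequence $(F_n)$ is bounded, so $\sum h_n<\infty$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

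Two lemmas remain, and in both we assume the hypotheses of Theorem~\ref{thm1}. The idea of deriving necessary conditions from periodic continued fractions goes back to \cite{ScWa1940}.

\begin{lemma}\label{lem:per}
If $\infty\in V$, then some periodic continued fraction over $(A,B)$ diverges.
\end{lemma}
\begin{proof}
Choose a continued fraction over $(A,B)$ with $v_n=\infty$, so that $Q_n=0$. Then $n\geq2$, because $b_1\neq0$. The word $T_{n+1}$ fixes $\infty$, so $T_{n+1}(z)=mz+k$, and \eqref{eq:det} gives
\[
m=\frac{P_n}{a_{n+1}Q_{n-1}}=\frac{(-1)^{n-1}a_1\dotsb a_n}{a_{n+1}Q_{n-1}^2}.
\]
We can arrange that $m\neq1$. If $A$ is a region, then we do so by varying $a_{n+1}$. If $B$ is a region, then we vary $b_1,\dots,b_{n-1}$ slightly, to change the value of the nonconstant polynomial $Q_{n-1}^2$, and we put $b_n=-a_nQ_{n-2}/Q_{n-1}$, to keep $Q_n=0$.

Each map $t_j$ is the composition $\iota_j\circ\sigma_j$ of the involutions $\iota_j(z)=-a_j/z$ and $\sigma_j(z)=-b_j-z$. Hence
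\[
\sigma_{n+1}\circ T_{n+1}^{-1}\circ\sigma_{n+1}=(\iota_{n+1}\circ\sigma_n)\circ\dots\circ(\iota_2\circ\sigma_1)\circ(\iota_1\circ\sigma_{n+1})
\]
is also a word, and it is an affine map with leading coefficient $1/m$. So there is an affine word $S$ whose leading coefficient has modulus at most $1$ and is not equal to $1$. The periodic continued fraction that repeats $S$ has among its convergents both the bounded sequence $S^j(0)$ and the constant sequence $S^j(\infty)=\infty$. It therefore diverges.
\end{proof}

\begin{lemma}\label{lem:bdd}
If $\infty\notin V$, then $V$ is bounded.
\end{lemma}
\begin{proof}
Each word maps $V$ into itself, so $V$ contains no pole of a word. That is,
\begin{equation}\label{eq:disj}
V\cap(-B-V)=\varnothing.
\end{equation}
In particular, $V$ does not meet $-B$, which proves the lemma if $\CC\setminus B$ is bounded. We can therefore assume that $A$ contains nonzero numbers $a$ and $a'$ with different arguments.

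Suppose that $V$ is unbounded. Each nonzero element of $V$ belongs to $A/(B+V)$, and $A$ is bounded, so there are points $u_j=\beta_j+z_j$, with $\beta_j\in B$ and $z_j\in V$, such that $u_j\to0$. We claim that there is a constant $s>0$ such that, for large $j$, the set $B+V$ contains $u_j+s\nu_jL$, for some $\nu_j$ with $|\nu_j|=1$. This is clear if $B$ is a smooth region. If $A$ is a smooth region, then we observe that $|z_j|\geq c$ for large $j$, because $0\notin\overline B$. So $z_j\in A/u_j'\subset V$, where $u_j'\in B+V$ and $|u_j'|\leq C$. The claim follows, because $rL\subset L$ for $0<r\leq1$.

Passing to a subsequence, we can assume that $\nu_j\to\nu$. Since $L$ is open, $B+V$ contains $s\nu L$, so $V$ contains $a/(s\nu L)$. Consequently, if $\Re(d\nu/a)>0$, then $V$ contains all sufficiently distant points of each ray with direction $d$. The same is true with $a'$ in place of $a$. As $a$ and $a'$ have different arguments, we can choose $d$ with $\Re(d\nu/a)>0$ and $\Re(-d\nu/a')>0$. Given $b\in B$, both $rd$ and $-b-rd$ then lie in $V$ for large $r>0$, contrary to \eqref{eq:disj}.
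\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Clearly (i) implies (ii). Lemma~\ref{lem:per} shows that (ii) implies (iii), and Lemma~\ref{lem:bdd} shows that (iii) implies (iv). By Theorem~\ref{thm3}, statement (iv) implies both (i) and the final assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

We treat the two parts together. For part (i) we take $B=\{1\}$ and $\iota(z)=-1-z$, and for part (ii) we take $A=\{-1\}$ and $\iota(z)=1/z$. In both cases $\iota$ conjugates each map $t_n$ to its inverse. So, if $S$ is a word, then $S^*=\iota\circ S^{-1}\circ\iota$ is the same word written backwards. We call a subset of $\CC_\infty$ \emph{invariant} if each word maps it into itself.

\begin{lemma}\label{lem:half}
Suppose that the region in either part of Theorem~\ref{thm2} is a convergence region. Then there is an invariant set $W$, with $0$ in its interior, such that $W\cap\iota(W)=\varnothing$ and $\overline W\cup\iota(\overline W)=\CC_\infty$, where closures are taken in $\CC_\infty$.
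\end{lemma}
\begin{proof}
By the Stern--Stolz theorem and Theorem~\ref{thm1}, the set $V$ is bounded. The set $X$ of Lemma~\ref{lem:X} omits $\iota(0)$, so there is a disc $D\subset X$ centred at $0$ with $\iota(D)\cap X=\varnothing$. Let $W_0$ be the union of the images of $D$ under all words. If $S(z)=\iota(T(z'))$, for words $S$ and $T$, then $T^*(S(z))=\iota(z')$. This is impossible when $z,z'\in D$, so $W_0\cap\iota(W_0)=\varnothing$. By Zorn's lemma there is a maximal invariant set $W\supset W_0$ with $W\cap\iota(W)=\varnothing$.

Suppose that the open complement of $\overline W\cup\iota(\overline W)$ is nonempty, and choose a point $z$ in it with $\iota(z)\neq z$. No word $S$ maps $z$ into $\iota(W)$, for then $\iota(z)=S^*(\iota(S(z)))$ would lie in $W$. By maximality, we cannot adjoin all the images of $z$ to $W$, so $S(z)=\iota(T(z))$ for some words $S$ and $T$. Thus the word $T^*\circ S$ maps $z$ to $\iota(z)$. Similarly, some word maps $\iota(z)$ to $z$. Hence $z$ is fixed by a nonempty word $P$.

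The periodic continued fraction that repeats $P$ converges, so $P^j(0)$ and $P^j(\infty)$ have the same limit. Therefore $P$ is loxodromic or parabolic, and this limit, which lies in $\overline W$, is its attracting or unique fixed point. The same argument applied to $P^*$ shows that any repelling fixed point of $P$ lies in $\iota(\overline W)$. This contradicts the choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose first that we have a convergence region, and let $W$ be the set from Lemma~\ref{lem:half}. Then $\iota(0)\notin\overline W$, and no word maps a point $u$ of $W$ to a point $\iota(u')$ with $u'\in W$.

In part (i), this shows that $-(1+u)(1+u')$ does not belong to the open set $A\setminus\{0\}$, and the same is then true for $u,u'\in\overline W\cap\CC$. So $G=1+(\overline W\cap\CC)$ has the required properties. In part (ii), it shows that $-u-u'$ does not belong to the open set $B$, so we can take $U=-\overline W$.

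Conversely, suppose that $G$ is as described in part (i). Then $1\in G$, because $0\notin G$. If $g\in G$ and $a\in A$, then $-a/g\notin G$, so $1+a/g\in G$. Hence $1+V\subset G$. In particular, $\infty\notin V$, and Theorem~\ref{thm1} shows that $A$ is a convergence region.

Last, suppose that $U$ is as described in part (ii). Then $0\in U$, so $U$ is disjoint from $B$ and is therefore bounded. If $u\in U$ and $b\in B$, then $b-u\notin U$, so $1/(b-u)\in U$. Hence $-V\subset U$, and Theorem~\ref{thm3} shows that $B$ is a convergence region.
\end{proof}

\end{document}
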